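\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\vol}{{\rm Vol}}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Breathers and Solitons of the Hermitian Curvature Flow]
{On Breathers and Solitons of the Positive Hermitian Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Perelman's no breathers theorem fails for the positive Hermitian
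curvature flow: in every sufficiently large dimension there is a toric Fano
manifold with a shrinking breather which is not a soliton. Compact steady and
expanding breathers, on the other hand, are K\"ahler-Einstein. We also find
explicit compact non-K\"ahler shrinking solitons in all complex dimensions greater
than one, many of them on manifolds which are not Fano. Our examples are
projective bundles over products of Fano K\"ahler-Einstein manifolds.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

Let $g$ be a Hermitian metric on a compact connected complex manifold $M$, and let
$\Omega$ and $T$ be the curvature and torsion of its Chern connection. The
{\em positive Hermitian curvature flow} is the equation
\begin{equation} \label{HCF}
\frac{\partial g}{\partial t} = -\Theta(g), \qquad
\Theta(g)_{i\bar j} = g^{m\bar n}\,\Omega_{m\bar n i\bar j}
  + \frac{1}{2}\, g^{m\bar n} g^{p\bar s}\, T_{mp\bar j}\, T_{\bar n\bar s i}.
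\end{equation}
It belongs to the family of parabolic flows defined by Streets and Tian \cite{ST},
all of which reduce to the K\"ahler-Ricci flow when the initial metric is K\"ahler.
Ustinovskiy singled out (\ref{HCF}) because it preserves Griffiths positivity
\cite{U1}, and he later showed that it preserves many other curvature conditions
\cite{U3}. In this respect it behaves very much like the Ricci flow.

The tensor $\Theta(g)$ does not change when $g$ is multiplied by a constant. A metric
is a {\em soliton} if
\begin{equation} \label{soliton}
\Theta(g) = \lambda g + {\mathscr L}_Y g
\end{equation}
for some $\lambda \in \R$ and some real holomorphic vector field $Y$. The flow
starting from $g$ is then $(1-\lambda t)\Psi_t^* g$ for a path of biholomorphisms
with $\Psi_0 = {\rm id}$, and we refer to this solution as a soliton too. The soliton
is {\em shrinking} if $\lambda > 0$, and {\em static} if one can take $Y=0$. A
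solution of (\ref{HCF}) is a {\em breather} if
\begin{equation} \label{breather}
g(t_2) = c\, \Psi^* g(t_1)
\end{equation}
for some times $t_1 < t_2$, some $c>0$ and some biholomorphism $\Psi$. The cases
$c<1$, $c=1$ and $c>1$ are called {\em shrinking}, {\em steady} and {\em expanding}.
So modulo scaling and automorphisms the solitons are the rest points of the flow,
and the breathers are its closed orbits.

For the Ricci flow on a compact manifold every breather is a soliton. In the steady
and expanding cases this follows from the maximum principle \cite{Iv}. The shrinking
case is a theorem of Perelman \cite{Pe}, and was the first application of his entropy.
His monotonicity formulas are also the reason that Type I singularities are modelled
on solitons \cite{EMT}. Whether (\ref{HCF}) has closed orbits is therefore a basic
test of how far the singularity theory of the Ricci flow can be carried over to it.

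Ustinovskiy conjectured in \cite{U3} that a solution of (\ref{HCF}) which is
periodic in time must be stationary, and this was proved by Fei and Phong
(\cite{FP}, \S 4.3). Their result is the case $c=1$, $\Psi = {\rm id}$ of the
no breathers problem. To our knowledge the shrinking case, which is the one relevant to
finite time singularities, has remained open. Few compact solitons are known either.
Static metrics on complex homogeneous manifolds were found in \cite{U2} and \cite{PP},
and solitons on complex Lie groups have been studied in \cite{Pu}, \cite{St1} and
\cite{St2}. Apart from products, we are not aware of an earlier non-K\"ahler
example on a compact manifold which is not locally homogeneous (cf the introduction
of \cite{St2}).

Here we settle the no breathers problem for (\ref{HCF}). The steady and
expanding cases are treated in \S 1, where we show that such breathers are
K\"ahler-Einstein (Thm \ref{nobreather}). Our main result is that the shrinking case
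has the opposite answer: {\em in every sufficiently large dimension there is a toric
Fano manifold carrying a shrinking breather which is not a soliton} (Thm \ref{main}).
It follows that the flow has no analogue of Perelman's entropy, and that its Type I
singularities need not be modelled on solitons (Cor \ref{noentropy}).

The construction occupies \S 2, \S 4 and \S 5. In \S 2 we consider the
projectivisation of a sum of line bundles over a product of Fano K\"ahler-Einstein
manifolds, and exhibit a finite-dimensional family of metrics on which the rescaled
flow is a quadratic system of ordinary differential equations. The linear part of
this system is controlled by the Chern classes of the line bundles.

Rest points of the system give solitons, and in \S 3 we find some of them in closed
form (Thm \ref{solitons}). We obtain non-K\"ahler shrinking solitons in each complex
dimension $n \geq 2$, beginning with one on the blow-up of $\C\PP^2$ at a point.
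For $n \geq 3$ the manifold can be chosen not to be Fano.

To produce a closed orbit we choose the Chern classes so that most of the variables
are strongly damped, while the dominant ones form a ring in which each is driven by
the square of its predecessor. An infinite chain of this kind carries an explicit
travelling pulse, which we show in \S 4 to be nondegenerate. In \S 5 we prove that
the pulse survives on a long ring, and in the presence of all the other variables.

\section{\bf Steady and Expanding Breathers}

We shall work throughout with the inverse metric $h = g^{-1}$, a section of
$T^{1,0}M \otimes T^{0,1}M$. By Proposition 3.1 and Corollary 3.2 of \cite{U2} (we use
the numbering of the arXiv version), Eq.(\ref{HCF}) is equivalent to
\begin{equation} \label{inverse}
\frac{\partial h}{\partial t} = \F(h), \qquad
\F(h)^{i\bar j} = h^{m\bar n}\,\partial_m\partial_{\bar n} h^{i\bar j}
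   - \partial_m h^{i\bar n}\,\partial_{\bar n} h^{m\bar j},
\end{equation}
in any holomorphic coordinates.

In this section $n$ is the complex dimension of $M$ and
$\Delta = h^{i\bar j}\partial_i\partial_{\bar j}$. Let us put
\[
v^{\bar j} = \partial_i h^{i\bar j}, \qquad v^i = \partial_{\bar j} h^{i\bar j}, \qquad
u = \partial_i\partial_{\bar j} h^{i\bar j}, \qquad \mu = \det(g_{i\bar j}).
\]
With its last two indices raised, the Chern curvature is
$\partial_i\partial_{\bar j}h^{k\bar l}
 - g_{p\bar s}\,\partial_{\bar j}h^{p\bar l}\,\partial_i h^{k\bar s}$.
Its two scalar contractions are
\[
R = -\Delta \log \mu, \qquad \hat R = u - g_{i\bar j}v^i v^{\bar j}.
\]
The next lemma is a quantitative form of Ustinovskiy's theorem \cite{U3} that lower
bounds on $\hat R$ are preserved, together with a standard integration by parts.

\begin{lemma} \label{scalar}
Along a solution of $(\ref{HCF})$ we have
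\[
\Big(\frac{\partial}{\partial t} - \Delta\Big)\hat R \geq \frac{\hat R^2}{n},
\qquad
\frac{d}{dt}\vol \leq -\int_M \Big(\hat R + \frac12 |T|^2\Big).
\]
\end{lemma}

\noindent{\bf Proof.} The expression
$\eta^{\bar j} = \mu^{-1}\partial_i(\mu h^{i\bar j})
 = v^{\bar j} + h^{i\bar j}\partial_i \log\mu$
defines a global vector field, which corresponds to $\partial$ of the $(n-1)$st power
of the fundamental form. Expanding its divergence, we find
\[
\mu^{-1}\partial_{\bar j}(\mu\,\eta^{\bar j}) = \hat R - R + |\eta|^2 .
\]
Hence $\int R \geq \int \hat R$. As the trace of $\Theta(g)$ is $R + \frac12|T|^2$,
the second inequality follows.

Now apply $\partial_i$, and then $\partial_{\bar j}$, to (\ref{inverse}). Two terms
cancel at each step, and we are left with
\[
\frac{\partial v^{\bar j}}{\partial t} = \Delta v^{\bar j}
   - \partial_k v^{\bar l}\,\partial_{\bar l}h^{k\bar j},
\qquad
\frac{\partial u}{\partial t} = \Delta u - \partial_k v^{\bar l}\,\partial_{\bar l}v^k .
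\]
A quadratic change of coordinates alters $\partial\log\mu$ at a given point by an
arbitrary covector. So at a given point and time we may assume that $v=0$ and
$h^{i\bar j} = \delta_{ij}$. Writing $B_{kl} = \partial_k v^{\bar l}$, we then have
\[
\Big(\frac{\partial}{\partial t} - \Delta\Big)\hat R
 = -\sum_{k,l} B_{kl}\overline{B_{lk}} + \sum_{k,l}|B_{kl}|^2
   + \sum_{k,l}|\partial_k v^l|^2
 \geq \frac1n\Big|\sum_k \partial_k v^k\Big|^2 = \frac{\hat R^2}{n}. \qquad \qed
\]

Suppose that (\ref{breather}) holds with $c \geq 1$, and let
$\rho(t) = \min_M \hat R$. This function is Lipschitz, and by the Lemma
$\rho' \geq \rho^2/n$ almost everywhere. We also have $\rho(t_2) = \rho(t_1)/c$ and
$\vol(t_2) = c^n \vol(t_1) \geq \vol(t_1)$.

If $\rho(t_1) \geq 0$, then $\hat R \geq 0$ on $[t_1,t_2]$. Since the volume has not
decreased, the Lemma forces $T=0$ and $\hat R = 0$. We therefore have a
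K\"ahler-Ricci flow with $R = 0$, and the equation
$\partial_t R = \Delta R + |{\rm Ric}|^2$ shows that it is Ricci-flat.

If $\rho(t_1) < 0$, then $\rho(t_2)<0$, and so $\rho<0$ on $[t_1,t_2]$. The quantity
$\rho\,\vol^{1/n}$ takes the same value at $t_1$ and $t_2$, whereas
\[
\vol^{-1/n}\,\frac{d}{dt}\big(\rho\,\vol^{1/n}\big) \geq
\Big(\rho' - \frac{\rho^2}{n}\Big)
 + \frac{|\rho|}{n\vol}\int_M\Big(\hat R - \rho + \frac12|T|^2\Big).
\]
Both terms on the right are nonnegative, so both vanish. Thus the flow is K\"ahler,
its scalar curvature is constant in space, and $|{\rm Ric}|^2 = \partial_t R = R^2/n$.
This proves

\begin{thm} \label{nobreather}
A steady or expanding breather of $(\ref{HCF})$ on a compact complex manifold is
K\"ahler-Einstein. \qed
\end{thm}

\begin{rmk}
For $c=1$ and $\Psi = {\rm id}$ this is the theorem of Fei and Phong \cite{FP}, who
used the relation of (\ref{HCF}) to the Anomaly flow. The comparison of $\rho$ with the
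volume is the argument familiar from the Ricci flow (cf \cite{Iv}).
\end{rmk}

\section{\bf The Flow on a Class of Projective Bundles}

Let $V = \prod_a V_a$ be a finite product of Fano K\"ahler-Einstein manifolds. We write
$n_a$ for the complex dimension of $V_a$, and $b$ for the product metric, normalised by
${\rm Ric}(b) = b$. On each factor choose a line bundle $H_a$ and an integer $p_a>0$ with
$H_a^{p_a} = K_{V_a}^{-1}$. Given integers $q_{ai}$, $1 \leq i \leq N$, we set
\[
L_i = \bigotimes_a H_a^{-q_{ai}}, \qquad E = L_1 \oplus \cdots \oplus L_N,
\]
and let $\pi : M = \PP(E) \rightarrow V$ be the bundle of lines in $E$. These data will
enter the equations only through the numbers
\begin{equation} \label{constants}
\omega_{ij} = \sum_a \frac{n_a (q_{ai}-q_{aj})^2}{p_a^2}, \qquad
\chi_i = \sum_a \frac{n_a q_{ai}}{p_a}.
\end{equation}

The metric $b$ induces Hermitian metrics on the $L_i$. In a local holomorphic frame,
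with fibre coordinate $z_i$, we write the squared norm as $e^{\phi_i}|z_i|^2$. The vector
fields
\[
Z_i = z_i\frac{\partial}{\partial z_i}, \qquad Z_{ij} = Z_i - Z_j, \qquad
U_a = \frac{1}{p_a}\sum_i q_{ai}Z_i
\]
descend to global holomorphic fields on $M$. For $i \neq j$ the field
$E_{ij} = z_i\,\partial/\partial z_j$ depends on the frames, but the tensor
\[
{\sf E}_{ij} = e^{\phi_i-\phi_j}\,E_{ij}\otimes\overline{E_{ij}}
\]
does not. If $w_\alpha$ are coordinates on $V$, the horizontal lifts of the coordinate
fields for the Chern connection of $E$ are
$\tilde\partial_\alpha = \partial_\alpha - \sum_i(\partial_\alpha\phi_i)Z_i$, and we put
${\sf B} = b^{\alpha\bar\beta}\,\tilde\partial_\alpha\otimes\overline{\tilde\partial_\beta}$.

For real constants $x_{ij} = x_{ji}$ and $y_{ij}$, $i \neq j$, consider
\begin{equation} \label{ansatz}
h(x,y) = {\sf B} + \sum_a n_a\,U_a\otimes\overline{U_a}
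   + \sum_{i<j}x_{ij}\,Z_{ij}\otimes\overline{Z_{ij}}
   + \sum_{i\neq j}y_{ij}\,{\sf E}_{ij}.
\end{equation}
We stress that $y_{ij}$ need not equal $y_{ji}$. Where $z_i \neq 0$ the fields $E_{ij}$,
$j \neq i$, span the tangent space of the fibre. So $h(x,y)$ is the inverse of a smooth
Hermitian metric on $M$ whenever all $x_{ij} \geq 0$ and all $y_{ij}>0$.

\begin{lemma} \label{Fansatz}
We have $\F(h(x,y)) = h(\tilde x,\tilde y)$, where
\[
\tilde x_{ij} = y_{ij}y_{ji}, \qquad
\tilde y_{ij} = \sum_{l\neq i,j}y_{il}y_{lj}
   + (X_{ij}+\omega_{ij}+\chi_i-\chi_j)\,y_{ij},
\]
and $X_{ij} = 2x_{ij} + \sum_{l\neq i}x_{il} + \sum_{l\neq j}x_{jl}$.
\end{lemma}

\noindent{\bf Proof.} We use the bracket formula of \cite{U2}, \S 3. If
$h = \sum_\mu \xi_\mu\otimes\overline{\eta_\mu}$ for local holomorphic vector fields
$\xi_\mu,\eta_\mu$, then (\ref{inverse}) reads
$\F(h)^{i\bar j} = \sum_{\mu,\nu}\xi_\mu(\xi_\nu^i)\,\overline{[\eta_\mu,\eta_\nu]^j}$,
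that is,
\begin{equation} \label{bracket}
\F(h) = \sum_{\mu<\nu}\,[\xi_\mu,\xi_\nu]\otimes\overline{[\eta_\mu,\eta_\nu]}.
\end{equation}

Fix a point of $V$, and take Bochner normal coordinates centred there on each factor.
We write $a(\alpha)$ for the factor to which $w_\alpha$ belongs. The metric on $V_a$
has a potential $\kappa_a = \sum_{a(\alpha)=a}|w_\alpha|^2 + O(|w|^4)$, and
\[
b^{\alpha\bar\beta} = \delta_{\alpha\beta}
  + \sum_{\gamma,\delta}R_{\beta\bar\alpha\gamma\bar\delta}\,w_\gamma\bar w_\delta
  + O(|w|^3).
\]
By the Einstein condition the frames can be chosen so that
$\phi_i = \sum_a q_{ai}\kappa_a/p_a$. Then
$\tilde\partial_\alpha = \partial_\alpha - \bar w_\alpha U_{a(\alpha)} + O(|w|^3)$, and
$h(x,y) = h_0 + \cdots + h_5 + O(|w|^3)$, where
\begin{align*}
h_0 &= \sum_\alpha\partial_\alpha\otimes\overline{\partial_\alpha}, \\
h_1 &= \sum_a n_a\,U_a\otimes\overline{U_a}
   + \sum_{i<j}x_{ij}\,Z_{ij}\otimes\overline{Z_{ij}}
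   + \sum_{i\neq j}y_{ij}\,E_{ij}\otimes\overline{E_{ij}}, \\
h_2 &= \sum_{\alpha,\beta,\gamma,\delta} R_{\beta\bar\alpha\gamma\bar\delta}\;
   w_\gamma\partial_\alpha\otimes\overline{w_\delta\partial_\beta}, \\
h_3 &= -\sum_\alpha\big(U_{a(\alpha)}\otimes\overline{w_\alpha\partial_\alpha}
   + w_\alpha\partial_\alpha\otimes\overline{U_{a(\alpha)}}\big), \\
h_4 &= \sum_\alpha w_\alpha U_{a(\alpha)}\otimes\overline{w_\alpha U_{a(\alpha)}}, \\
h_5 &= \sum_{i\neq j}\sum_\alpha
   \frac{q_{a(\alpha)i}-q_{a(\alpha)j}}{p_{a(\alpha)}}\;y_{ij}\;
   w_\alpha E_{ij}\otimes\overline{w_\alpha E_{ij}}.
\end{align*}
As $\F$ is of second order, the remainder does not affect its value on the fibre
$w=0$. We may therefore compute this value from (\ref{bracket}).

Consider first the pairs of terms of which at least one comes from $h_0$. If the other
comes from $h_0$, $h_1$ or $h_3$, one of the two brackets is zero. The contributions of
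$h_2$, $h_4$ and $h_5$ are respectively
\[
\sum_{\alpha,\beta}{\rm Ric}_{\beta\bar\alpha}\,
  \partial_\alpha\otimes\overline{\partial_\beta} = {\sf B}, \qquad
\sum_a n_a\,U_a\otimes\overline{U_a}, \qquad
\sum_{i\neq j}(\chi_i-\chi_j)\,y_{ij}\,{\sf E}_{ij}.
\]
All the fields occurring in $h_1,\ldots,h_5$ are tangent to the fibre, and each term of
$h_2,\ldots,h_5$ has a factor which vanishes on it. So the only other contribution comes
from pairs of terms of $h_1$. For these we use
\[
[E_{il},E_{lj}] = E_{ij} \ \ (i\neq j), \qquad [E_{ij},E_{ji}] = Z_{ij}, \qquad
[Z_l,E_{ij}] = (\delta_{li}-\delta_{lj})E_{ij},
\]
the brackets not obtained from these by skew-symmetry being zero. The first relation
gives the terms $y_{il}y_{lj}$ in $\tilde y_{ij}$, and the second gives $\tilde x_{ij}$.
By the third, the fields $U_a$ contribute $\omega_{ij}y_{ij}$ to $\tilde y_{ij}$.
Finally $Z_{kl}$ contributes $4x_{kl}y_{ij}$ if $\{k,l\} = \{i,j\}$, and $x_{kl}y_{ij}$
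if these two sets have exactly one element in common. The total is $X_{ij}y_{ij}$. \qed

\medskip

Since $\F$ is homogeneous of degree two, the Lemma has the following consequence.

\begin{prop} \label{ODE}
Let $x_{ij}(s) \geq 0$ and $y_{ij}(s) > 0$, $s \in \R$, satisfy
\begin{align}
x_{ij}' &= y_{ij}y_{ji} - x_{ij}, \label{xeqn} \\
y_{ij}' &= \sum_{l\neq i,j}y_{il}y_{lj}
   + (X_{ij}+\omega_{ij}+\chi_i-\chi_j-1)\,y_{ij}. \label{yeqn}
\end{align}
Then
\begin{equation} \label{solution}
g(t) = (1-t)\,h\big(x(s),y(s)\big)^{-1}, \qquad s = -\log(1-t),
\end{equation}
is a solution of $(\ref{HCF})$ on $M$, defined for $-\infty<t<1$. \qed
\end{prop}

\begin{rmk} \label{torus}
Pull-back by the automorphism $z_i \mapsto \lambda_i z_i$ multiplies $y_{ij}$ by
$|\lambda_i/\lambda_j|^2$ and leaves the other terms of (\ref{ansatz}) unchanged. The
substitution $y_{ij} \mapsto e^{(\chi_i-\chi_j)s}y_{ij}$, which is of this form, turns a
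solution of the system with the terms $\chi_i-\chi_j$ deleted into a solution of
(\ref{xeqn})-(\ref{yeqn}). Hence a positive rest point of the former system gives a
shrinking soliton.
\end{rmk}

\begin{rmk} \label{nonKahler}
Unless the classes $c_1(L_i)$ are all equal, no metric of the form (\ref{ansatz}) is
K\"ahler. Indeed the sections $\Sigma_i = \PP(L_i)$ are holomorphic and horizontal, so
$\pi$ maps each of them isometrically onto $(V,b)$. But a K\"ahler class on $M$ has the
form $\pi^*\beta + k\,c_1(\OO_E(1))$ with $k>0$, and its restriction to $\Sigma_i$ is
$\beta - k\,c_1(L_i)$.
\end{rmk}

\begin{rmk}
When $V$ is a point, Proposition \ref{ODE} is a special case of Ustinovskiy's reduction
of the flow on a complex homogeneous manifold to an equation on the Lie algebra
\cite{U2}. A related reduction, for homogeneous bundles whose fibre is a complex torus, was
carried out by Panelli and Podest\`a \cite{PP}.
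\end{rmk}

\section{\bf Explicit Shrinking Solitons}

We now take $E = \OO^{\oplus r_1}\oplus L^{\oplus r_2}$, where $r_1,r_2 \geq 1$ and
$L = \bigotimes_a H_a^{-q_a}$. The indices fall into two blocks. Within a block
$\omega_{ij}=0$, and between the blocks $\omega_{ij}$ equals
\[
\omega := \sum_a \frac{n_aq_a^2}{p_a^2}.
\]

For a parameter $A \in (0,1)$ let
\[
\alpha_1 = \frac{A}{r_1}, \qquad \alpha_2 = \frac{A}{r_2}, \qquad
\beta = \sqrt{\frac{A(1-A)}{r_1r_2}}.
\]
We put $y_{ij} = \alpha_k$ if $i$ and $j$ both lie in the $k$th block, and
$y_{ij} = \beta$ if they lie in different blocks. Taking $x_{ij} = y_{ij}^2$ makes the
right side of (\ref{xeqn}) vanish. Since $r_2\beta^2 = \alpha_1 - r_1\alpha_1^2$, and
likewise with the blocks interchanged, we have
$\sum_{l \neq i} x_{il} = \alpha_k - \alpha_k^2$ for $i$ in the $k$th block.

If $i$ and $j$ both lie in the $k$th block, it follows that $X_{ij} = 2\alpha_k$ and
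$\sum_l y_{il}y_{lj} = \alpha_k - 2\alpha_k^2$. So the right side of (\ref{yeqn}) is zero
for every $A$. If they lie in different blocks, then
\[
X_{ij} = 2\beta^2+\alpha_1+\alpha_2-\alpha_1^2-\alpha_2^2, \qquad
\sum_l y_{il}y_{lj} = (2A-\alpha_1-\alpha_2)\beta.
\]
Deleting the terms $\chi_i-\chi_j$, as in Remark \ref{torus}, we are left with the
single condition
\begin{equation} \label{quadratic}
\omega = 1 - 2\Big(1+\frac{1}{r_1r_2}\Big)A + \Big(\frac1{r_1}+\frac1{r_2}\Big)^2A^2 .
\end{equation}
The right side equals $1$ at $A=0$. At $A = r_1r_2/(1+r_1r_2)$ it equals
$(r_1+r_2)^2/(1+r_1r_2)^2 - 1 \leq 0$. Hence (\ref{quadratic}) has a root in $(0,1)$
whenever $0<\omega<1$.

For the resulting soliton, Lemma \ref{Fansatz} gives
$\F(h) - h = \sum(\chi_i-\chi_j)y_{ij}{\sf E}_{ij}$. This tensor is vertical, so the
soliton is static exactly when it vanishes. Evaluating along the sections $\Sigma_i$, we see
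that this happens exactly when the $\chi_i$ are all equal. Together with Remark
\ref{nonKahler} this yields

\begin{thm} \label{solitons}
Let $V = \prod_a V_a$ be a product of Fano K\"ahler-Einstein manifolds of complex
dimensions $n_a$, with $K_{V_a}^{-1} = H_a^{p_a}$, and let $L = \bigotimes_a H_a^{-q_a}$.
Suppose that
\[
0 < \sum_a \frac{n_aq_a^2}{p_a^2} < 1.
\]
Then for all $r_1,r_2 \geq 1$ the manifold $\PP(\OO^{\oplus r_1}\oplus L^{\oplus r_2})$
carries an explicit non-K\"ahler shrinking soliton of $(\ref{HCF})$. This soliton is
static if and only if $\sum_a n_aq_a/p_a = 0$. \qed
\end{thm}

\begin{example} \label{Mn}
Take $V = \C\PP^1$ and $L = \OO(-1)$, so that $\omega = \frac14$. For each $n \geq 2$ we
obtain a non-static soliton on the $n$-fold $M_n = \PP(\OO\oplus\OO(-1)^{\oplus(n-1)})$.
The section $\PP(\OO)$ has normal bundle $\OO(-1)^{\oplus(n-1)}$, so $M_n$ is not
homogeneous, and the anticanonical bundle has degree $3-n$ on this curve. Thus $M_n$ is
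not Fano if $n \geq 3$, and its anticanonical bundle is not nef if $n \geq 4$. The surface
$M_2$ is the blow-up of $\C\PP^2$ at a point, and here we may take $A = \frac14$.
\end{example}

\begin{example}
Take $V = \C\PP^1\times\C\PP^1$ and $L = \OO(-1,1)$, so that $\omega = \frac12$. With
$r_1=1$ we obtain static metrics on non-homogeneous manifolds of every dimension
$n \geq 3$. For $n \geq 4$ these manifolds are not Fano.
\end{example}

\begin{rmk}
K\"ahler-Ricci solitons on the Fano manifolds in this class were constructed by Koiso
\cite{Ko} and Cao \cite{Ca} in the case of $\C\PP^1$-bundles, and by Dancer and Wang
\cite{DW} for general $r_1$, $r_2$ and $V$. They are solitons of (\ref{HCF}) as well.
So the uniqueness theorem of Tian and Zhu \cite{TZ} does not extend to Hermitian
solitons, even on $M_2$.
\end{rmk}

\section{\bf A Travelling Pulse}

This section is independent of the geometry. It concerns the chain of equations
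\[
\dot f_j = f_{j-1}^2 - f_j, \qquad j \in \Z,
\]
whose nonlinearity resembles that of the dyadic models of fluid mechanics (cf \cite{KP}).
A wave which advances by one site in time $\tau$ has a profile $\psi(\theta)$ satisfying
\begin{equation} \label{wave}
\tau^{-1}\psi'(\theta) + \psi(\theta) = \psi(\theta+1)^2 .
\end{equation}
One checks directly that a solution is given by
\begin{equation} \label{pulse}
\tau_0 = \log 2, \qquad \psi_0 = 4\xi e^{-\xi}, \qquad \text{where } \xi = 2^{-\theta}.
\end{equation}
We need to know that (\ref{wave}) can still be solved after a small forcing term is
added.

For $\tau>0$ and a bounded continuous function $f$ on $\R$, let
\[
K_\tau f(\theta) = \tau\int_0^\infty e^{-\tau\sigma}f(\theta-\sigma)\,d\sigma .
\]
This is the unique bounded solution $u$ of $\tau^{-1}u'+u = f$. The operator $K_\tau$
preserves positivity, fixes the constants, and commutes with the shift
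${\sf S}f(\theta) = f(\theta+1)$.

Let $\X_\beta$ be the Banach space of continuous functions with finite norm
$\|f\|_\beta = \sup 2^{\beta|\theta|}|f(\theta)|$. We write $\X$ and $\|\cdot\|$ when
$\beta = \frac12$. An elementary calculation gives $\|\psi_0\| < 1.8$. Let
$I = [\frac35,1]$, which contains $\tau_0$ in its interior. For $\tau \in I$ we have
\begin{equation} \label{Kbound}
\|K_\tau f\|_{3/4} \leq \frac{\tau}{\tau-\frac34\log2}\,\|f\|_{3/4} \leq 8\,\|f\|_{3/4},
\end{equation}
and as an operator on $\X_{3/4}$, $K_\tau$ depends smoothly on $\tau$. Since
$(K_\tau f)' = \tau(f-K_\tau f)$, the Arzel\`a-Ascoli theorem shows that
\begin{equation} \label{compact}
\{K_\tau f \,:\, \tau\in I,\ \|f\|_{3/4}\leq1\} \ \text{ is relatively compact in } \X .
\end{equation}

The product of two elements of $\X$ lies in $\X_1 \subset \X_{3/4}$. We therefore have a
smooth map
\[
\Phi : \X\times I\rightarrow\X, \qquad \Phi(\psi,\tau) = \psi - K_\tau{\sf S}(\psi^2),
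\]
and $\Phi(\psi_0,\tau_0) = 0$.

\begin{lemma} \label{onto}
The derivative of $\Phi$ at $(\psi_0,\tau_0)$ is surjective.
\end{lemma}

\noindent{\bf Proof.} The partial derivative with respect to $\psi$ is $1-{\mathcal L}$,
where ${\mathcal L}\psi = 2K_{\tau_0}{\sf S}(\psi_0\psi)$. By (\ref{compact}) the operator
${\mathcal L}$ is compact. Its generalised eigenspace ${\mathcal N}$ for the eigenvalue $1$ is
therefore finite-dimensional, and $\X$ is the sum of ${\mathcal N}$ and the range of
$1-{\mathcal L}$. It suffices to show that ${\mathcal N} = \R\psi_0'$, and that $\psi_0'$
lies in the range of the full derivative.

Write $\psi = \psi_0\,p(\xi)$, where $0<\xi<\infty$. In the variable $\xi$ we have
$K_{\tau_0}f = \xi\int_\xi^\infty f(\eta)\eta^{-2}d\eta$ and
${\sf S}(\psi_0\psi) = 4\xi^2e^{-\xi}p(\xi/2)$. So ${\mathcal L}$ acts on $p$ by
\begin{equation} \label{Lp}
{\mathcal L}p\,(\xi) = 2e^{\xi}\int_\xi^\infty e^{-\eta}\,p\Big(\frac\eta2\Big)\,d\eta
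  = 2\int_0^\infty e^{-\sigma}\,p\Big(\frac{\xi+\sigma}{2}\Big)\,d\sigma ,
\end{equation}
and in particular
\begin{equation} \label{Lpprime}
\frac{d}{d\xi}\,{\mathcal L}p = {\mathcal L}p - 2p(\xi/2).
\end{equation}
If $\psi\in\X$ then $|p| \leq C\xi^{-1/2}e^{\xi}$, and (\ref{Lp}) gives
$|{\mathcal L}p| \leq C'e^{\xi/2}$. Now ${\mathcal L}$ maps ${\mathcal N}$ onto itself, so
$e^{-\xi/2}p$ is bounded for every $p\in{\mathcal N}$. Applying (\ref{Lpprime}) twice, we
see in the same way that every $p\in{\mathcal N}$ is of class $C^2$, with
$e^{-\xi/2}p'$ and $e^{-\xi/2}p''$ bounded.

Put $[p] = \sup e^{-\xi/2}|p''|$. For $p \in {\mathcal N}$ we may differentiate the second
integral in (\ref{Lp}) twice, and obtain
\[
|({\mathcal L}p)''(\xi)| \leq \frac12\,[p]\int_0^\infty e^{-\sigma}e^{(\xi+\sigma)/4}\,d\sigma
  = \frac23\,[p]\,e^{\xi/4}.
\]
So on the quotient of ${\mathcal N}$ by its affine elements, ${\mathcal L}$ is both unipotent
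and a strict contraction. This quotient must be zero, which means that ${\mathcal N}$
consists of affine functions. By (\ref{Lp}) we have ${\mathcal L}1 = 2$ and
${\mathcal L}(\xi-1) = \xi-1$. As $\psi_0' = \tau_0(\xi-1)\psi_0$, we conclude that
${\mathcal N} = \R\psi_0'$.

Finally, let $\psi_\tau(\theta) = \psi_0(\tau\theta/\tau_0)$. For $\tau$ near $\tau_0$ this
is a $C^1$ curve in $\X$, because $\psi_0$ and its derivatives are $O(2^{-|\theta|})$. We
have $\tau^{-1}\psi_\tau'+\psi_\tau = \psi_\tau(\,\cdot+\tau_0/\tau)^2$, and hence
\[
\Phi(\psi_\tau,\tau) = \psi_\tau - \psi_\tau\Big(\cdot+1-\frac{\tau_0}{\tau}\Big).
\]
The derivative of the right side at $\tau_0$ is $-\psi_0'/\tau_0$. \qed

\medskip

As $1-{\mathcal L}$ is Fredholm, the derivative of $\Phi$ has a finite-dimensional kernel. We
restrict $\Phi$ to an affine subspace through $(\psi_0,\tau_0)$ complementary to this kernel,
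and apply the inverse function theorem to get

\begin{cor} \label{forcing}
There exist $\varrho>0$ and a continuous map $e\mapsto(\psi,\tau)$, from the ball
$\{e\in\X : \|e\|\leq\varrho\}$ to $\X\times I$, such that
\[
\psi = K_\tau{\sf S}(\psi^2)+e, \qquad \|\psi-\psi_0\|\leq\frac1{10}.
\]
In particular $|\psi(\theta)| \leq 2\cdot2^{-|\theta|/2}$. \qed
\end{cor}

\section{\bf Shrinking Breathers}

\noindent{\bf \em The manifold}

\medskip

Fix an integer $m \geq 200$ so large that
\begin{equation} \label{mlarge}
960\cdot2^{-m/8} \leq \varrho/2,
\end{equation}
where $\varrho$ is the constant of Corollary \ref{forcing}. Let $N = 2^m-1$. We shall
index the line bundles $L_i$ by the group $\Gamma = \Z/N\Z$. Doubling is an automorphism
of $\Gamma$ of order $m$, and we denote the orbit of $1$ by
\[
\D = \{1,2,4,\ldots,2^{m-1}\}.
\]
Write the nonzero elements of $\Gamma$ as binary numbers with $m$ digits. The elements of
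$\D$ are those with one nonzero digit, and the elements of $-\D$ are those with $m-1$.
The sum of two distinct elements of $\D$ has two. So $\D$ and $-\D$ are disjoint, and
\begin{equation} \label{sums}
\text{if } k,l\in\D, \text{ then } k+l\notin-\D, \text{ and } k+l\in\D
\text{ only when } k=l.
\end{equation}

Let $\nu \geq N$ and $r\geq1$ be integers. The base $V$ will have one factor
$V_a = \C\PP^\nu$, with $H_a = \OO(1)$, for each
$a = (l,d,\iota) \in \Gamma\times\D\times\{1,\ldots,r\}$. We take
\[
q_{ai} = \delta_{i,l}-\delta_{i,l+d}.
\]
Then $\sum_a q_{ai} = 0$ and $\sum_a q_{ai}^2 = 2mr$. For $i\neq j$ the sum
$\sum_a q_{ai}q_{aj}$ is $-r$ if $j-i\in\pm\D$, and is zero otherwise. Let us put
\[
\kappa = \frac{r\nu}{(\nu+1)^2}, \qquad \epsilon = 1-(4m+2)\kappa, \qquad
\delta = 1-4m\kappa .
\]
The constants (\ref{constants}) become
\begin{equation} \label{damping}
\chi_i = 0, \qquad
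1-\omega_{ij} = \begin{cases} \epsilon & \text{if } j-i\in\pm\D, \\
                              \delta & \text{otherwise.}\end{cases}
\end{equation}
We always take $r$ to be the largest integer for which $\epsilon>0$. Then
$\epsilon\rightarrow0$ as $\nu\rightarrow\infty$, whereas $\delta > 1/(2m+1)$.

The manifold $M = \PP(E)$ is toric. It is also Fano. To see this, let
$H = \bigotimes_a H_a$. As $\det E$ is trivial, we have
\[
K_M^{-1} = \big(\OO_E(1)\otimes\pi^*H\big)^{N}\otimes\pi^*H^{\nu+1-N}.
\]
The first factor is ample on the fibres, and it is globally generated because
$E^*\otimes H$ is. The second is the pull-back of a very ample bundle on $V$. Their
product is therefore ample.

\medskip
\noindent{\bf \em The rescaled system}

\medskip

We look for solutions of (\ref{xeqn})-(\ref{yeqn}) of the form
\[
y_{ij}(s) = \epsilon\,u_{j-i}(\theta), \qquad x_{ij}(s) = \epsilon\,v_{j-i}(\theta),
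\qquad \theta = \frac{\epsilon s}{\tau},
\]
where $\tau\in I$ is to be determined. From now on $k$ and $l$ range over the nonzero
elements of $\Gamma$. By (\ref{damping}) the equations become
\begin{align}
\tau^{-1}u_k' + u_k &= Q_k, && k\in\pm\D, \label{slow} \\
\tau^{-1}u_k' + \frac{\delta}{\epsilon}\,u_k &= Q_k, && k\notin\pm\D, \label{fastu} \\
\tau^{-1}v_k' + \frac1\epsilon\,v_k &= u_ku_{-k}, \label{fastv}
\end{align}
where
\[
Q_k = \sum_{l\neq k}u_lu_{k-l} + 2\Big(v_k+\sum_lv_l\Big)u_k .
\]
The unknowns on the left of (\ref{fastu}) and (\ref{fastv}) will be called {\em fast}.
We impose the symmetry conditions
\begin{equation} \label{symmetry}
u_{2k}(\theta) = u_k(\theta-1), \qquad v_{2k}(\theta) = v_k(\theta-1), \qquad
v_{-k} = v_k .
\end{equation}
They imply that all the functions have period $m$, and that
$Q_{2k}(\theta) = Q_k(\theta-1)$. So it is enough to solve (\ref{slow}) for $k=\pm1$.

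By (\ref{sums}), the only way to write $1$ as a sum of two elements of $\D$ is
$2^{m-1}+2^{m-1}$. There is no way to write $-1$ as such a sum, and the only way to write
it as the sum of an element of $\D$ and an element of $-\D$ is $1+(-2)$. Hence
\begin{equation} \label{split}
Q_1(\theta) = u_1(\theta+1)^2+P_+(\theta), \qquad
Q_{-1}(\theta) = 2u_1(\theta)\,u_{-1}(\theta-1)+P_-(\theta),
\end{equation}
where $P_\pm$ are quadratic forms in the unknowns with nonnegative coefficients. Every
monomial of $P_+$ has a factor which is either fast or of the form $u_k$ with $k\in-\D$.
Every monomial of $P_-$ has either a fast factor, or two factors $u_k$ with $k\in-\D$.

\medskip
\noindent{\bf \em Two estimates}

\medskip

For $f\in\X$ let $\Pi f(\theta) = \sum_{j\in\Z}f(\theta+jm)$. The operator $\Pi$ commutes
with ${\sf S}$ and with $K_\tau$. Our first estimate says that the translates of a pulse
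hardly interact. For $|\theta|\leq m/2$ we have
\begin{equation} \label{tails}
\sum_{j\neq0}2^{-|\theta+jm|/2} \leq 3\cdot2^{-(m-|\theta|)/2}.
\end{equation}
If $\|\psi\|\leq2$, it follows that
\begin{equation} \label{cross}
\big|(\Pi\psi)^2-\Pi(\psi^2)\big|
  \leq 4\,\big(6\cdot2^{-m/2}+9\cdot2^{-m/2}\big) = 60\cdot2^{-m/2}
\end{equation}
on this interval, and hence everywhere by periodicity.

The second estimate will control $u_{-1}$. This variable is not fast, and the coefficient
$2u_1$ in (\ref{split}) is not small. However, $u_1$ is small for most of each period.
Let $G = 2\,\Pi(2^{-|\theta|/2})$, so that $|\Pi\psi|\leq G$ whenever $\|\psi\|\leq2$.
The integral of $G$ over a period is $8/\log2<12$, so the mean value $\zeta$ of $4G$
satisfies $\zeta \leq 48/m \leq \frac14$. Choose a solution of
\[
W' = (4G-\zeta)\,W
\]
with $W\geq2$. This is possible because all solutions have period $m$. As
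$W'/W\geq-\frac14$, we have $W(\theta-1)\leq2W(\theta)$. For every $\tau\in I$ we
therefore obtain
\begin{equation} \label{super}
\tau^{-1}W'+W \geq \Big(4G+\frac12\Big)W \geq 2G\,W(\,\cdot-1)+1 .
\end{equation}

\begin{prop} \label{periodic}
If $\epsilon>0$ is sufficiently small, then for some $\tau\in I$ the system
$(\ref{slow})$-$(\ref{fastv})$ has a solution which satisfies $(\ref{symmetry})$, and
for which $u_k>0$, $v_k\geq0$ and $u_1/u_2$ is not constant.
\end{prop}

\noindent{\bf Proof.} We shall use Schauder's fixed point theorem. Let ${\mathcal C}$ be
the set whose elements consist of
\begin{enumerate}
\item[(i)] a function $e\in\X$ with $\|e\|\leq\varrho$,
\item[(ii)] a continuous function $u_{-1}$ of period $m$ with
$0\leq u_{-1}\leq\epsilon^{1/2}W$,
\item[(iii)] continuous fast variables, with values in $[0,\epsilon^{3/4}]$, which satisfy
(\ref{symmetry}).
\end{enumerate}
With the uniform norm on the periodic functions, ${\mathcal C}$ is a nonempty closed
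convex subset of a Banach space.

Given an element of ${\mathcal C}$, let $(\psi,\tau)$ be associated to $e$ by Corollary
\ref{forcing}. We set $u_1 = |\Pi\psi|$, and define the remaining $u_k$, $k\in\pm\D$, by
(\ref{symmetry}). Below, $C$ denotes constants which depend on $m$ but not on $\epsilon$.
From the description of $P_\pm$ we have
\begin{equation} \label{sizes}
0\leq P_+\leq C\epsilon^{1/2}, \qquad 0\leq P_-\leq C\epsilon^{3/4}, \qquad
0\leq Q_k\leq C, \qquad 0 \leq u_ku_{-k}\leq C.
\end{equation}

Fix a continuous function $\gamma$ with values in $[0,1]$, supported in
$|\theta|\leq\frac m2+1$, such that $\Pi\gamma = 1$. Consider the periodic function
\[
{\mathcal E} = {\sf S}\big((\Pi\psi)^2-\Pi(\psi^2)\big)+P_+ .
\]
We map our element of ${\mathcal C}$ to the one with components
\begin{gather*}
\tilde e = K_\tau(\gamma\,{\mathcal E}), \qquad \tilde u_{-1} = K_\tau Q_{-1}, \\
\tilde u_k = \frac\epsilon\delta\,K_{\tau\delta/\epsilon}\,Q_k \quad (k\notin\pm\D), \qquad
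\tilde v_k = \epsilon\,K_{\tau/\epsilon}(u_ku_{-k}).
\end{gather*}

Let us check that the image lies in ${\mathcal C}$ when $\epsilon$ is small. By
(\ref{Kbound}), (\ref{cross}), (\ref{sizes}) and (\ref{mlarge}),
\[
\|\tilde e\| \leq 8\,\|\gamma\,{\mathcal E}\|_{3/4}
 \leq 16\cdot2^{3m/8}\big(60\cdot2^{-m/2}+C\epsilon^{1/2}\big)
 \leq \frac\varrho2+C\epsilon^{1/2} \leq \varrho .
\]
By (\ref{split}), (\ref{sizes}) and (\ref{super}),
\[
0 \leq Q_{-1} \leq \epsilon^{1/2}\big(2G\,W(\,\cdot-1)+C\epsilon^{1/4}\big)
  \leq \epsilon^{1/2}\big(\tau^{-1}W'+W\big),
\]
and applying $K_\tau$ gives $0\leq\tilde u_{-1}\leq\epsilon^{1/2}W$. The new fast variables
satisfy (\ref{symmetry}). They are nonnegative, and since $\delta>1/(2m+1)$ they are at most
$C\epsilon\leq\epsilon^{3/4}$.

Fix such an $\epsilon$. The map is continuous. Its image is relatively compact, by
(\ref{compact}) for the first component, and because the other components are bounded in
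$C^1$. So there is a fixed point.

At the fixed point $\psi = K_\tau({\sf S}(\psi^2)+\gamma\,{\mathcal E})$. We apply $\Pi$, and
note that $\Pi(\gamma\,{\mathcal E}) = {\mathcal E}$, to get
\[
\Pi\psi = K_\tau\big({\sf S}((\Pi\psi)^2)+P_+\big) = K_\tau Q_1 \geq 0 .
\]
Thus $u_1 = \Pi\psi$, and (\ref{slow}) holds for $k=1$. The other equations hold by
construction.

Since $\psi_0(0) = 4/\exp(1) > 1.4$ and $\|\psi-\psi_0\|\leq\frac1{10}$, the estimate
(\ref{tails}) gives
\begin{equation} \label{oscillate}
u_1(0)>1, \qquad u_1(\lfloor m/2\rfloor)<1 .
\end{equation}
In particular $Q_1$ is a nonnegative periodic function which is not identically zero, and so
$u_1>0$. If $u_k>0$ and $k+1\neq0$, then $Q_{k+1}\geq u_ku_1>0$, and hence $u_{k+1}>0$.
By induction all the $u_k$ are positive. Lastly, if
$u_1(\theta)/u_2(\theta) = u_1(\theta)/u_1(\theta-1)$ were constant, periodicity would force
the constant to be $1$. This contradicts (\ref{oscillate}). \qed

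\medskip
\noindent{\bf \em The breather}

\medskip

Take $\nu$ so large that Proposition \ref{periodic} applies. We obtain a solution of
(\ref{xeqn})-(\ref{yeqn}) of period $s_0 = m\tau/\epsilon$, and the corresponding solution
(\ref{solution}) of the flow satisfies
\begin{equation} \label{selfsimilar}
g\big(1-c(1-t)\big) = c\,g(t), \qquad c = e^{-s_0}<1,
\end{equation}
for all $t<1$. It is therefore a shrinking breather. It remains to rule out the possibility
that its oscillation is produced by automorphisms.

If $i\neq j$, the bundle $L_i^{-1}\otimes L_j$ has negative degree on the factors $V_a$
with $a = (j,d,\iota)$, and so has no holomorphic sections. Thus every endomorphism of $E$
is diagonal. The group $\prod_a{\rm SL}(\nu+1,\C)$ acts on each $L_i$, and the exact sequence
\[
0\rightarrow H^0(V,{\rm End}\,E)/\C\rightarrow H^0(M,TM)\rightarrow H^0(V,TV)
\]
shows that this group and the torus $(\C^*)^N$ together generate the identity component
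${\rm Aut}^0(M)$. So an element of ${\rm Aut}^0(M)$ takes each fibre to a fibre, by a map
which is diagonal with respect to unitary frames of the $L_i$.

Suppose that two of the metrics $g(t)$, corresponding to times $s$ and $s'$, agree up to
a constant factor and pull-back by an element of ${\rm Aut}^0(M)$. At the point where a
fibre meets $\Sigma_i$, the inverse of the fibre metric is proportional to
$\sum_jy_{ij}{\sf E}_{ij}$. It follows that
\[
y_{ij}(s) = c'\,|\lambda_i/\lambda_j|^2\,y_{ij}(s')
\]
for some $c'>0$ and $\lambda_i\in\C^*$. Put $j = i+k$ and take the product over
$i\in\Gamma$. The $\lambda_i$ cancel, and we find that all the $u_k$ change by the same
factor $c'$ between the two times. Hence $u_1/u_2$ takes the same value at both. For a
soliton this would hold for every pair of times, contrary to Proposition \ref{periodic}.

Nothing in the argument changes if we adjoin to $V$ one more projective space, of any
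dimension, with $q_{ai}=0$ for all $i$. This proves our main result.

\begin{thm} \label{main}
In every sufficiently large complex dimension there is a toric Fano manifold $M$ with a
solution $g(t)$, $-\infty<t<1$, of the positive Hermitian curvature flow $(\ref{HCF})$
such that
\begin{enumerate}
\item[$($i$)$] for some $c\in(0,1)$ we have $g(1-c(1-t)) = c\,g(t)$ for all $t<1$,
\item[$($ii$)$] $g(t)$ is not a soliton. \qed
\end{enumerate}
\end{thm}

By (i), a scale-invariant functional which is monotone along $g(t)$ must be constant along
it. Moreover the metrics $(1-t)^{-1}g(t)$ form a compact family, and so do the parabolic
rescalings $\lambda^{-1}g(1-\lambda(1-t))$, $\lambda>0$. We therefore have

\begin{cor} \label{noentropy}
Let $M$ be one of the manifolds of Theorem $\ref{main}$.
\begin{enumerate}
\item[$($i$)$] There is no scale-invariant functional on the Hermitian metrics of $M$ which
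is nondecreasing along $(\ref{HCF})$ and is constant only along solitons.
\item[$($ii$)$] The flow on $M$ has a singularity of Type I, in the sense that
$|\Omega|+|T|^2+|\nabla T|\leq C/(1-t)$, such that no limit of parabolic rescalings at the
singular time is a soliton. \qed
\end{enumerate}
\end{cor}

\begin{rmk}
The manifolds of Theorem \ref{main} admit K\"ahler-Einstein metrics. Indeed, the
permutations of the homogeneous coordinates on each $V_a$, together with the translations of
$\Gamma$, normalise the torus of $M$ and fix no nonzero vector in its Lie algebra. A toric
Fano manifold with this property is K\"ahler-Einstein by the theorem of Batyrev and
Selivanova \cite{BS}.
\end{rmk}

\begin{rmk}
Shrinking breathers on flag manifolds have recently been found for the generalised Ricci
flow \cite{GR}, which is a different equation, coupling a Riemannian metric to a closed
$3$-form. We have made no attempt to minimise the dimension of our examples, which is very
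large. We do not know whether (\ref{HCF}) has breathers other than solitons on complex
surfaces, or among metrics of nonnegative Griffiths curvature.
\end{rmk}

\begin{thebibliography}{EMT}

\bibitem[BS]{BS} V. V. Batyrev and E. N. Selivanova, {\em Einstein-K\"ahler metrics on
symmetric toric Fano manifolds}, J. Reine Angew. Math. {\bf 512} (1999), 225--236.

\bibitem[Ca]{Ca} H.-D. Cao, {\em Existence of gradient K\"ahler-Ricci solitons}, in
Elliptic and Parabolic Methods in Geometry, A K Peters (1996), 1--16.

\bibitem[DW]{DW} A. S. Dancer and M. Y. Wang, {\em On Ricci solitons of cohomogeneity one},
Ann. Global Anal. Geom. {\bf 39} (2011), 259--292.

\bibitem[EMT]{EMT} J. Enders, R. M\"uller and P. M. Topping, {\em On Type I singularities in
Ricci flow}, Comm. Anal. Geom. {\bf 19} (2011), 905--922.

\bibitem[FP]{FP} T. Fei and D. H. Phong, {\em Unification of the K\"ahler-Ricci and Anomaly
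flows}, arXiv:1905.02274.

\bibitem[GR]{GR} {\em Homogeneous generalized Ricci flow via the relative Dorfman bracket
flow}, preprint (2026), arXiv:2612.27659.

\bibitem[Iv]{Iv} T. Ivey, {\em Ricci solitons on compact three-manifolds}, Differential
Geom. Appl. {\bf 3} (1993), 301--307.

\bibitem[KP]{KP} N. H. Katz and N. Pavlovi\'c, {\em Finite time blow-up for a dyadic model
of the Euler equations}, Trans. Amer. Math. Soc. {\bf 357} (2005), 695--708.

\bibitem[Ko]{Ko} N. Koiso, {\em On rotationally symmetric Hamilton's equation for
K\"ahler-Einstein metrics}, Adv. Stud. Pure Math. {\bf 18-I} (1990), 327--337.

\bibitem[PP]{PP} F. Panelli and F. Podest\`a, {\em Hermitian curvature flow on compact
homogeneous spaces}, arXiv:1903.10273.

\bibitem[Pe]{Pe} G. Perelman, {\em The entropy formula for the Ricci flow and its geometric
applications}, arXiv:math/0211159.

\bibitem[Pu]{Pu} M. Pujia, {\em Positive Hermitian curvature flow on complex $2$-step
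nilpotent Lie groups}, arXiv:2002.07210.

\bibitem[St1]{St1} J. Stanfield, {\em Positive Hermitian curvature flow on nilpotent and
almost-abelian complex Lie groups}, arXiv:2012.09416.

\bibitem[St2]{St2} J. Stanfield, {\em Positive Hermitian curvature flow on special linear
groups and perfect solitons}, arXiv:2112.09344.

\bibitem[ST]{ST} J. Streets and G. Tian, {\em Hermitian curvature flow}, J. Eur. Math. Soc.
{\bf 13} (2011), 601--634.

\bibitem[TZ]{TZ} G. Tian and X. Zhu, {\em A new holomorphic invariant and uniqueness of
K\"ahler-Ricci solitons}, Comment. Math. Helv. {\bf 77} (2002), 297--325.

\bibitem[U1]{U1} Y. Ustinovskiy, {\em The Hermitian curvature flow on manifolds with
non-negative Griffiths curvature}, arXiv:1604.04813.

\bibitem[U2]{U2} Y. Ustinovskiy, {\em Hermitian curvature flow on complex homogeneous
manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 21} (2020), 1553--1572;
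arXiv:1706.07023.

\bibitem[U3]{U3} Y. Ustinovskiy, {\em Lie-algebraic curvature conditions preserved by the
Hermitian curvature flow}, arXiv:1710.06035.

\end{thebibliography}

\end{document}
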